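\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Minimal logarithmic signatures]{Minimal logarithmic signatures for finite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
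\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. A \emph{logarithmic signature} for $G$ is a sequence $A_1,\dots,A_s$ of subsets such that each element of $G$ is uniquely a product $a_1\cdots a_s$ with $a_i\in A_i$. It is \emph{minimal} if $\sum|A_i|$ equals the sum of the prime factors of $|G|$, counted with multiplicity. The MLS conjecture asserts that every finite simple group has a minimal logarithmic signature. For unitary groups this has been known only in small dimensions and for special field sizes.

For $q$ even, we construct minimal logarithmic signatures for $\GU_n(q)$ and $\PGU_n(q)$ in every dimension. We do the same for $\SU_n(q)$ and $\PSU_n(q)$, unless $n$ is odd and $\gcd(n,q+1)$ is composite. With earlier work, this proves the conjecture for all other simple classical groups in characteristic $2$.

For $q$ odd, we prove the conjecture for several families of small rank, including $\PSU_4(q)$, $\PSU_6(q)$, $\Omega_7(q)$ and $\POm_8^+(q)$. We also prove it for $G_2(q)$ whenever $q\not\equiv5\pmod 6$.
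\end{abstract}

\maketitle

\section{Introduction and results}

Let $G$ be a finite group. A sequence $[A_1,\dots,A_s]$ of subsets of $G$ is a \emph{logarithmic signature} if every element of $G$ can be written in exactly one way as $a_1\cdots a_s$, with $a_i\in A_i$. The sets $A_i$ are its \emph{blocks}, and its \emph{length} is $|A_1|+\dots+|A_s|$.

\subsection{Minimal logarithmic signatures}

Suppose that $|G|=p_1\cdots p_k$, where the $p_i$ are primes, not necessarily distinct. The sizes of the blocks multiply to give $|G|$, and so the length of a logarithmic signature is at least $p_1+\dots+p_k$ \cite{GS}. A signature attaining this bound is called a \emph{minimal logarithmic signature}, or \emph{MLS}.

We say that a logarithmic signature is \emph{prime} if each of its blocks has prime size. Prime signatures are minimal, and every MLS constructed in this paper is prime.

It is not known whether every finite group has an MLS. A smallest counterexample would be simple \cite{Mag}, and the problem is usually stated in the following form (see the survey \cite{GKM}).

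\begin{conj}[MLS conjecture]\label{c: mls}
Every finite simple group has a minimal logarithmic signature.
\end{conj}

Our principal concern is with the unitary groups, for which the problem is posed explicitly by Rahimipour and Ashrafi \cite{RA}.

\subsection{Factorable sets}

Let $G$ act on a set $\Omega$. We call a subset $Y$ of $\Omega$ \emph{$G$-factorable} if there are a point $x\in\Omega$ and subsets $A_1,\dots,A_s$ of $G$, each of prime size, such that
\[ (a_1,\dots,a_s)\mapsto a_1\cdots a_sx \]
is a bijection from $A_1\times\dots\times A_s$ onto $Y$. We allow $s=0$, in which case $Y=\{x\}$. A factorable set lies in a single orbit, and its translates are factorable. The following standard observation explains our interest in such sets; compare \cite{GRS,Holmes}.

\begin{prop}\label{p: stabilizer}
Let $G$ be a finite group.
\begin{enumerate}
\item If $\Omega$ is a $G$-set which is $G$-factorable, and a point stabilizer has a prime signature, then $G$ has a prime signature.
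\item If $N\trianglelefteq G$, and both $N$ and $G/N$ have prime signatures, then so does $G$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first part the products $a_1\cdots a_s$ form a left transversal for $G_x$, so we may follow $A_1,\dots,A_s$ by the blocks of a prime signature for $G_x$. For the second part take $\Omega=G/N$, and lift the blocks of a prime signature for $G/N$.
\end{proof}

\subsection{Results and structure}

In \S\ref{s: background} we collect some facts about unitary spaces, and in \S\ref{s: lemmas} we give several ways of building factorable sets. These are combined in \S\ref{s: unitary} to prove our main theorem.

\begin{thm}\label{t: even}
Let $q$ be a power of $2$, let $n\geq3$, and let $d=\gcd(n,q+1)$.
\begin{enumerate}
\item The groups $\GU_n(q)$ and $\PGU_n(q)$ have minimal logarithmic signatures.
\item If $n$ is even, or if $d$ is $1$ or a prime, then $\SU_n(q)$ and $\PSU_n(q)$ have minimal logarithmic signatures.
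\item In the remaining case, $\SU_n(q)$ and $\PSU_n(q)$ have logarithmic signatures in which one block has size $d$ and all others have prime size. The length exceeds the lower bound by less than $n$.
\end{enumerate}
\end{thm}

Minimal logarithmic signatures are known for $\PSL_n(q)$ and $\PSp_{2m}(q)$ for all $q$ \cite{SSM}, and for $\Omega^\pm_{2m}(q)$ with $q$ even \cite{SS}. Hence we have the following consequence.

\begin{cor}
Conjecture~\ref{c: mls} holds for every simple classical group in characteristic $2$, except possibly for $\PSU_n(q)$ with $n$ odd and $\gcd(n,q+1)$ composite. In particular it holds for every simple classical group with $q\in\{2,4,16\}$.
\end{cor}

In \S\ref{s: low} we turn to groups of low rank, mostly in odd characteristic, and prove two further theorems.

\begin{thm}\label{t: odd}
Let $q$ be odd. Suppose that $3\leq n\leq6$, or that $q$ is a power of $3$ and $3\leq n\leq10$. Then $\GU_n(q)$ and $\PGU_n(q)$ have minimal logarithmic signatures. If also $n$ is even or $\gcd(n,q+1)=1$, then so do $\SU_n(q)$ and $\PSU_n(q)$.
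\end{thm}

\begin{thm}\label{t: other}
The groups $\Omega_7(q)$ and $\POm_8^+(q)$ have minimal logarithmic signatures for every odd $q$. The group $G_2(q)$ has a minimal logarithmic signature for every $q\not\equiv5\pmod6$.
\end{thm}

These results do not answer the question of \cite{RA} in full. We leave open the simple groups in Theorem~\ref{t: even}(3), the first of which is $\PSU_9(8)$, and the unitary groups in odd characteristic not covered by Theorem~\ref{t: odd}. In \S\ref{s: questions} we identify what is missing in each case.

\subsection{Background results}

Logarithmic signatures serve as keys in several group-based cryptosystems, which is the origin of the interest in their length. Solvable, symmetric and alternating groups have minimal logarithmic signatures \cite{GS,Mag}, as do all groups of order less than $175560$ \cite{GRS}. Lempken and van Trung \cite{LT} used double cosets to treat all but a few simple groups of order at most $10^{10}$, and Holmes \cite{Holmes} dealt with six sporadic groups. The results of \cite{SSM,SS} quoted above are obtained from spreads and Singer cycles.

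A proof for all unitary groups was published by Hong, Wang and Yang \cite{HWY}, but Rahimipour and Ashrafi \cite{RA} showed that it is incorrect. They proved that $\PSU_{2m}(q)$ has an MLS if $\SU_{2m-1}(q)$ does. They also constructed an MLS for $\PSU_3(q)$ and $\PSU_4(q)$ when $q^2-q+1$ is prime, when $q>2$ and $q+1$ is prime, and when $q>5$ and $q+1$ is twice a prime. As far as we know, no valid construction has previously been given for an infinite family of unitary groups of unbounded dimension.

There are also published claims for the orthogonal groups in odd characteristic \cite{HWASY}, and for the exceptional groups \cite{HWYA}. We use neither. The first relies on partitioning the points of every quadric into maximal totally singular subspaces. No such partition exists for $Q(4,q)$ with $q$ odd \cite[3.4.1]{PT}, or for $Q^+(5,q)$, and these quadrics occur in its inductions for $\Omega_7(q)$ and $\POm_8^+(q)$. Notwithstanding the second claim, $G_2(7)$ is recorded as an open case in \cite{RAG,RA}.

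Eight simple unitary groups of order at most $10^{12}$ are left open in \cite{RA}. Our theorems settle $G_2(7)$ and five of these eight, namely $\PSU_5(3)$ and $\PSU_3(q)$ for $q\in\{19,27,31,32\}$.

\subsection{Connections to finite geometry}

The constructions of \cite{SSM,SS} partition the points of a polar space into subspaces. For a Hermitian space of odd dimension $n\geq5$ no such partition into maximal subspaces is known, and we use Baer subgeometries instead.

Much of the geometry involved is classical. The partition of a projective space into Baer subgeometries by a Singer cycle goes back to Bruck \cite{Bruck} in the planar case. Baer sections of Hermitian varieties are surveyed in \cite{CS}. For $q$ even our partition is closely related to Dye's spread of an elliptic quadric \cite{Dye}, and in characteristic $3$ we use Kantor's unitary spread \cite{Kantor}. Our contribution is to show that these partitions can be refined, one prime at a time, using elements of the group. We include proofs of the geometric facts that we need.

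\section{Background on unitary spaces}\label{s: background}

General references for this section are \cite[Chapter 2]{KL} and \cite[Chapter 3]{Wilson}. Let $V$ be an $n$-dimensional space over $\F_{q^2}$, with a non-degenerate Hermitian form $h$ which is linear in the first variable. We write $\bar\lambda=\lambda^q$ for $\lambda\in\F_{q^2}$, and $\mu$ for the group of scalars with $\lambda\bar\lambda=1$. A \emph{point} is a $1$-dimensional subspace. The set of points is $\PP(V)$, and the set of isotropic points is $X(V)$.

Elements of $\GU(V)$ have determinant in $\mu$. If $v$ is non-isotropic and $\lambda\in\mu$, then the map which fixes $v^\perp$ pointwise and sends $v$ to $\lambda v$ is an isometry of determinant $\lambda$. We call it a \emph{quasi-reflection} in $v$. We shall often use Witt's theorem, which says that an isometry between subspaces of a non-degenerate unitary, symplectic or orthogonal space extends to the whole space.

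\subsection{Point stabilizers}

\begin{lem}\label{l: point stabilizer}
Let $n\geq3$, let $G$ be $\GU(V)$ or $\SU(V)$, and let $Z$ be a group of scalars in $G$. Let $p$ be a point, and set $k=n-2$ if $p$ is isotropic, and $k=n-1$ otherwise. Then $G_p/Z$ has a solvable normal subgroup with quotient $\PGU_k(q)$.
\end{lem}

\begin{proof}
The group $G_p$ acts on the non-degenerate $k$-dimensional space $p^\perp/(p\cap p^\perp)$. We claim that it induces the whole of $\GU_k(q)$. If $p$ is non-isotropic, then we can adjust determinants by a quasi-reflection. If $p=\langle e\rangle$ is isotropic, take a hyperbolic pair $e,f$ and use instead the maps $e\mapsto\lambda e$, $f\mapsto\bar\lambda^{-1}f$, whose determinants $\lambda^{1-q}$ exhaust $\mu$. The kernel of the resulting map onto $\PGU_k(q)$ contains $Z$. It consists of triangular matrices with respect to a suitable basis, and so it is solvable.
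\end{proof}

\subsection{Real subspaces}

We call an $\F_q$-subspace $U$ of $V$ \emph{real} if $h$ restricts to a non-degenerate $\F_q$-valued form on $U$. This form is then symmetric and bilinear.

An $\F_q$-basis of $U$ has a non-singular Gram matrix, and so is independent over $\F_{q^2}$. We may therefore regard the projective space $\PP(U)$ over $\F_q$ as a subset of $\PP(V)$, and we put $X(U)=\PP(U)\cap X(V)$. An isometry of $U$ extends linearly to an element of $\GU(V)$ acting trivially on $U^\perp$. This embeds the isometry group of $U$ in $\GU(V)$, preserving determinants.

\begin{lem}\label{l: similar}
Let $q$ be odd, and let $U_1$ and $U_2$ be real subspaces of $V$ of the same odd dimension. Then $gX(U_1)=X(U_2)$ for some $g\in\GU(V)$.
\end{lem}

\begin{proof}
In odd dimension, multiplying a form by a non-square changes its discriminant. So there is a linear bijection $f\colon U_1\to U_2$ with $h(fx,fy)=\kappa h(x,y)$ for some $\kappa\in\F_q^*$. Choose $\lambda\in\F_{q^2}$ with $\lambda\bar\lambda\kappa=1$. Then $\lambda f$ extends to an isometry between the $\F_{q^2}$-spans of $U_1$ and $U_2$, and Witt's theorem supplies $g$.
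\end{proof}

\subsection{Singer cycles}\label{s: singer}

Suppose that $n$ is odd. Then we may take
\[ V=\F_{q^{2n}},\qquad h(x,y)=\Tr_{\F_{q^{2n}}/\F_{q^2}}\bigl(xy^{q^n}\bigr). \]
Let $\tau$ generate the subgroup of order $q^n+1$ in $\F_{q^{2n}}^*$. Multiplication by $\tau$ is an isometry, which we also denote by $\tau$. On the subfield $U=\F_{q^n}$ we have $h(x,y)=\Tr_{\F_{q^n}/\F_q}(xy)$, so $U$ is real. We set
\[ a=\frac{q^n+1}{q+1}=1-q+q^2-\dots+q^{n-1}. \]

\begin{lem}\label{l: partition}
The set $X(V)$ is the disjoint union of the sets $\tau^iX(U)$ for $0\leq i<a$.
\end{lem}

\begin{proof}
Identify $\PP(V)$ with the cyclic group $\F_{q^{2n}}^*/\F_{q^2}^*$. Its order is $ab$, where $b=(q^n-1)/(q-1)$. The image of $\langle\tau\rangle$ has order $a$, and $\PP(U)$ is the subgroup of order $b$. Now $\gcd(a,b)$ divides $2$, and $a$ is odd. Hence $\PP(V)$ is the direct product of these two subgroups, and the sets $\tau^i\PP(U)$ partition it. Since $\tau$ preserves $X(V)$, the lemma follows.
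\end{proof}

\section{Lemmas on factorable sets}\label{s: lemmas}

Throughout this section $G$ is a finite group acting on a set $\Omega$. If $H$ acts on $\Omega$ through a homomorphism $H\to G$, then $H$-factorable sets are $G$-factorable, since distinct elements of a block act differently. The second part of our first lemma is the familiar factorization of a cyclic set, as in \cite{SSM}.

\begin{lem}\label{l: build}
Let $Y\subseteq\Omega$ be $G$-factorable.
\begin{enumerate}
\item Let $A_1,\dots,A_s$ be subsets of $G$ of prime size. If the sets $a_1\cdots a_sY$, for $(a_1,\dots,a_s)\in A_1\times\dots\times A_s$, are pairwise disjoint, then their union is $G$-factorable.
\item If $g\in G$ and the sets $Y,gY,\dots,g^{r-1}Y$ are pairwise disjoint, then their union is $G$-factorable.
\item Let $H$ act on $\Omega$ through a homomorphism $H\to G$, and let $\pi$ be an equivariant map from an $H$-invariant subset $\Omega_0$ onto an $H$-factorable $H$-set. If $Y$ is a fibre of $\pi$, then $\Omega_0$ is $G$-factorable.
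\end{enumerate}
\end{lem}

\begin{proof}
For (1), place $A_1,\dots,A_s$ to the left of the blocks for $Y$. For (2), write $r=r_1\cdots r_s$ with each $r_j$ prime, and apply (1) with
\[ A_j=\{g^{ir_{j+1}\cdots r_s}\mid 0\leq i<r_j\}. \]
In (3) the fibres are translates of one another, so all are $G$-factorable. Apply (1) to the fibre over the base point of the image, using the blocks for the image.
\end{proof}

\begin{lem}\label{l: solvable}
Every orbit of a solvable subgroup $H$ of $G$ is $G$-factorable. In particular, solvable groups have prime signatures.
\end{lem}

\begin{proof}
We use induction on $|H|$, the case $H=1$ being trivial. Let $N$ be a normal subgroup of prime index $\ell$ in $H$. The $N$-orbits in a given $H$-orbit are permuted transitively by $H/N$, so there are $1$ or $\ell$ of them. Now apply Lemma~\ref{l: build}(2).
\end{proof}

The next two lemmas are versions of the constructions in \cite{SSM} for linear and symplectic groups.

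\begin{lem}\label{l: linear}
Let $K$ be a finite field and let $m\geq2$. Then $\PP(K^m)$ is $\SL_m(K)$-factorable.
\end{lem}

\begin{proof}
Identify $K^m$ with a field, and let $\sigma$ be multiplication by a primitive element $\zeta$. For $r\geq1$ put $Y_r=\{\langle\zeta^i\rangle\mid0\leq i<r\}$. Then $\PP(K^m)=Y_M$, where $M=|\PP(K^m)|$. Since $M\equiv m\pmod{|K|-1}$, the number $e=\gcd(m,|K|-1)$ divides $M$.

We claim that $Y_r$ is $\SL_m(K)$-factorable for each divisor $r$ of $e$. This is clear for $r=1$. If $r=\ell r'$ with $\ell$ prime, then $Y_r$ is the disjoint union of $\ell$ translates of $Y_{r'}$ by powers of $\sigma$. As $r'<m$, the set $Y_{r'}$ lies in a hyperplane, and so is fixed pointwise by linear maps of every non-zero determinant. These translates are therefore translates by elements of $\SL_m(K)$, and the claim follows by induction.

Finally $\det\sigma^e$ is an $e$th power in $K^*$, and hence an $m$th power. So some scalar multiple of $\sigma^e$ lies in $\SL_m(K)$, and we apply Lemma~\ref{l: build}(2) to this element and $Y_e$.
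\end{proof}

\begin{lem}\label{l: symplectic}
Let $q$ be even, and let $L$ be a non-degenerate symplectic space of dimension $2m\geq2$ over $\F_q$. Then $\PP(L)$ is $\Sp(L)$-factorable.
\end{lem}

\begin{proof}
We may take $L=\F_{q^{2m}}$, with the form $\Tr_{\F_{q^{2m}}/\F_q}(xy^{q^m})$. The subspace $W=\F_{q^m}$ is totally isotropic. A Singer cycle of $W$ extends to an element of $\Sp(L)$ by Witt's theorem, so $\PP(W)$ is an orbit of a cyclic subgroup, and is factorable.

The subgroup $T$ of order $q^m+1$ in $\F_{q^{2m}}^*$ acts by isometries. Since $q$ is even we have $\F_{q^{2m}}^*=T\times\F_{q^m}^*$, and so the sets $t\PP(W)$, for $t\in T$, partition $\PP(L)$. Lemma~\ref{l: build}(2) completes the proof.
\end{proof}

\section{Unitary groups of arbitrary dimension}\label{s: unitary}

We work with non-isotropic points when $n$ is even, and with isotropic points when $n$ is odd. In both cases the stabilizer involves a \emph{projective general} unitary group of smaller odd dimension. This means that the determinant condition has to be met only once, at the top of the induction.

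\subsection{Even dimension}

The next result holds in every characteristic. It sharpens the reduction in \cite[Theorem 4.1]{RA}, whose hypothesis concerns $\SU_{n-1}(q)$ rather than $\PGU_{n-1}(q)$.

\begin{prop}\label{p: even}
If $n=2m\geq4$, then the set of non-isotropic points of $V$ is $\SU(V)$-factorable.
\end{prop}

\begin{proof}
Write $V=W\oplus W'$, where $W=\langle e_1,\dots,e_m\rangle$ and $W'=\langle f_1,\dots,f_m\rangle$ are totally isotropic and $h(e_i,f_j)=\delta_{ij}$. The group $\SL(W')$ embeds in $\SU(V)$, acting dually on $W$. Projection along $W$ gives an $\SL(W')$-equivariant map from the non-isotropic points onto $\PP(W')$. By Lemmas~\ref{l: build}(3), \ref{l: solvable} and~\ref{l: linear}, it is enough to show that the fibre
\[ Y=\Bigl\{\bigl\langle f_1+\textstyle\sum_jw_je_j\bigr\rangle\Bigm| w_1+\bar w_1\neq0\Bigr\} \]
is an orbit of a solvable subgroup of $\SU(V)$.

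Let $R$ be the abelian group of maps which fix each $e_j$ and send $f_i$ to $f_i+\sum_ja_{ij}e_j$, where $a_{ij}+\bar a_{ji}=0$. Two points of $Y$ lie in the same $R$-orbit exactly when they have the same value of $\nu=w_1+\bar w_1\in\F_q^*$. Let $D$ consist of the maps
\[ e_1\mapsto\lambda e_1,\quad f_1\mapsto\bar\lambda^{-1}f_1,\quad e_2\mapsto\lambda^{-1}e_2,\quad f_2\mapsto\bar\lambda f_2\qquad(\lambda\in\F_{q^2}^*), \]
with the other basis vectors fixed. Then $D$ lies in $\SU(V)$, normalizes $R$, preserves $Y$, and multiplies $\nu$ by $\lambda\bar\lambda$. The norm map is surjective, so $Y$ is an orbit of the solvable group $RD$.
\end{proof}

We can now state the inductive step for both parities.

\begin{prop}\label{p: step}
Let $n\geq3$, let $G$ be $\GU(V)$ or $\SU(V)$, and let $Z$ be a group of scalars in $G$. Then $G/Z$ has a prime signature if either of the following holds.
\begin{enumerate}
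\item $n$ is even, and $\PGU_{n-1}(q)$ has a prime signature.
\item $n$ is odd, $\PGU_{n-2}(q)$ has a prime signature, and $X(V)$ is $G$-factorable.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega$ be the set of non-isotropic points in case (1), and $X(V)$ in case (2). Then $Z$ acts trivially on $\Omega$, and $\Omega$ is $G/Z$-factorable. A point stabilizer in $G/Z$ has a prime signature by Lemmas~\ref{l: point stabilizer} and~\ref{l: solvable} and Proposition~\ref{p: stabilizer}(2). Now use Proposition~\ref{p: stabilizer}(1).
\end{proof}

\subsection{Odd dimension}

In characteristic $2$ the set $X(U)$ of \S\ref{s: singer} is a projective space over $\F_q$, and it lies in a non-degenerate hyperplane of $V$. The first fact makes it factorable, and the second allows us to correct determinants.

\begin{prop}\label{p: odd}
Let $q$ be even, let $n\geq3$ be odd, and let $d=\gcd(n,q+1)$.
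\begin{enumerate}
\item $X(V)$ is $\GU(V)$-factorable.
\item There are an $\SU(V)$-factorable set $Y$ and elements $g,g_0,\dots,g_{d-1}$ of $\SU(V)$ such that $X(V)$ is the disjoint union of the sets $g^jg_iY$, for $0\leq j<a/d$ and $0\leq i<d$.
\item If $d$ is $1$ or a prime, then $X(V)$ is $\SU(V)$-factorable.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of \S\ref{s: singer}, and write $\Tr$ for the trace from $U=\F_{q^n}$ to $\F_q$. For $x\in U$ we have
\[ h(x,x)=\Tr(x^2)=\Tr(x)^2=h(x,1)^2. \]
Hence $X(U)=\PP(L)$, where $L=U\cap1^\perp$, and $h$ is alternating on $L$. Since $h(1,1)=n\neq0$, the form on $L$ is non-degenerate. Thus $L$ is a real subspace, and $\Sp(L)$ embeds in $\SU(V)$. By Lemma~\ref{l: symplectic} the set $Y=X(U)$ is $\SU(V)$-factorable. Part (1) now follows from Lemmas~\ref{l: partition} and~\ref{l: build}(2).

For (2), note that $a\equiv n\pmod{q+1}$, so that $d$ divides $a$. The $d$th powers in $\mu$ are the same as the $n$th powers, and so there is $\lambda\in\mu$ with $g=\lambda\tau^d\in\SU(V)$. Let $\rho_i$ be the quasi-reflection in the vector $1$ whose determinant is $\det\tau^{-i}$, and put $g_i=\tau^i\rho_i\in\SU(V)$. As $L\subseteq1^\perp$, each $\rho_i$ fixes $Y$ pointwise. Therefore $g^jg_iY=\tau^{dj+i}Y$, and Lemma~\ref{l: partition} gives (2).

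If $d$ is $1$ or a prime, then the union of the sets $g_iY$ is $\SU(V)$-factorable by Lemma~\ref{l: build}(1). Lemma~\ref{l: build}(2), applied to this union and $g$, gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: even}]
The group $\PGU_1(q)$ is trivial. By Propositions~\ref{p: step}(2) and~\ref{p: odd}(1) and induction, $\GU_n(q)$ and $\PGU_n(q)$ have prime signatures for all odd $n$. Proposition~\ref{p: step}(1) then deals with all four groups when $n$ is even. Propositions~\ref{p: step}(2) and~\ref{p: odd}(3) deal with $\SU_n(q)$ and $\PSU_n(q)$ when $n$ is odd and $d$ is not composite.

Suppose that $n$ is odd and $d$ is composite. Using Proposition~\ref{p: odd}(2), we concatenate the prime blocks for $\{g^j\mid0\leq j<a/d\}$ given in the proof of Lemma~\ref{l: build}(2), the block $\{g_0,\dots,g_{d-1}\}$, and the blocks for $Y$. The products form a transversal for the stabilizer of an isotropic point, and this stabilizer has a prime signature as before. The resulting length exceeds the lower bound by less than $d$, and $d\leq n$.
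\end{proof}

\section{Results for groups of low rank}\label{s: low}

\subsection{$\SU_n(q)$ for $q$ odd}

When $q$ is odd, the set $X(U)$ in Lemma~\ref{l: partition} is a non-degenerate quadric. Let us call an odd integer $k\geq3$ \emph{good} (for $q$) if $X(U)$ is $\GU(V)$-factorable whenever $U$ is a $k$-dimensional real subspace of a unitary space $V$. Lemmas~\ref{l: partition} and~\ref{l: build}(2) show that
\begin{equation}\label{e: good}
\textrm{if $\dim V$ is good, then $X(V)$ is $\GU(V)$-factorable.}
\end{equation}

The next proof cuts a quadric into smaller quadrics of two kinds. The two kinds need not be equivalent under the orthogonal group, but they are equivalent under the ambient unitary group.

\begin{lem}\label{l: halving}
Let $q$ be odd. Then $3$ is good. If $m\geq2$ is even and $m+1$ is good, then $2m+1$ is good.
\end{lem}

\begin{proof}
Let $U$ be a real subspace of dimension $2m+1$, where for the moment $m\geq1$ is arbitrary. We may identify $U$ with $\F_{q^{2m}}\oplus\F_q$ in such a way that, for $v=(x,z)$,
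\[ h(v,v)=\Tr_{\F_{q^m}/\F_q}\bigl(x^{q^m+1}\bigr)+cz^2. \]
Here $c\in\F_q^*$ is chosen to give the correct discriminant. The subgroup $T$ of order $q^m+1$ in $\F_{q^{2m}}^*$ acts isometrically by $(x,z)\mapsto(tx,z)$.

If $m=1$, then $X(U)$ consists of the points $\langle(x,1)\rangle$ with $x^{q+1}=-c$. These form a single $T$-orbit, so $3$ is good.

Now let $m$ be even. Then $(q^m+1)/2$ is odd, and is coprime to $q^m-1$. So $\F_{q^{2m}}^*=T'\times B$, where $T'\leq T$ has order $(q^m+1)/2$ and $B$ has order $2(q^m-1)$. Write $B=\F_{q^m}^*\cup\theta\F_{q^m}^*$, and put
\[ U_1=\F_{q^m}\oplus\F_q,\qquad U_2=\theta\F_{q^m}\oplus\F_q. \]
The forms on these spaces are $\Tr(x^2)+cz^2$ and $\Tr(\theta^{q^m+1}x^2)+cz^2$, with $x\in\F_{q^m}$. So both spaces are real, of dimension $m+1$.

A non-zero isotropic vector of $U$ has $x\neq0$. It therefore lies in $tU_j$ for exactly one pair $(t,j)$ with $t\in T'$ and $j\in\{1,2\}$. This shows that the sets $tX(U_j)$ partition $X(U)$. By hypothesis $X(U_1)$ is factorable, and by Lemma~\ref{l: similar} the set $X(U_2)$ is a translate of it. Two applications of Lemma~\ref{l: build}(2) show that first $X(U_1)\cup X(U_2)$, and then $X(U)$, is factorable.
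\end{proof}

The partition in the next proof is the unitary spread of \cite{Kantor}.

\begin{lem}\label{l: seven}
If $q$ is a power of $3$, then $7$ is good.
\end{lem}

\begin{proof}
Let $E$ be a $3$-dimensional unitary space. Its self-adjoint endomorphisms form a $9$-dimensional $\F_q$-space, on which $\beta(M,M')=\tr(MM')$ is a non-degenerate symmetric form. The identity $I$ is isotropic for $\beta$, so $I^\perp/\langle I\rangle$ is non-degenerate of dimension $7$. We may identify it with a given $7$-dimensional real subspace $U$ of $V$, so that $h$ is a scalar multiple of $\beta$. Conjugation then gives a homomorphism from $\GU(E)$ to the isometry group of $U$, and so to $\GU(V)$.

An element $M$ of $I^\perp$ has characteristic polynomial $t^3-\frac12\beta(M,M)t-\det M$. So $\beta(M,M)=0$ if and only if this polynomial is $(t-\alpha)^3$ for some $\alpha\in\F_q$. Thus the isotropic vectors of $U$ correspond bijectively to the nilpotent self-adjoint maps.

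For $p\in X(E)$, let $N_p$ be the space of self-adjoint maps $M$ with $Mp=0$, $Mp^\perp\subseteq p$ and $ME\subseteq p^\perp$. Choose a hyperbolic pair $e,f$ with $p=\langle e\rangle$, and a vector $w$ of norm $1$ orthogonal to both. Then $N_p$ consists of the maps
\[ e\mapsto0,\quad w\mapsto\alpha e,\quad f\mapsto\bar\alpha w+\gamma e\qquad(\alpha\in\F_{q^2},\ \gamma\in\F_q). \]
If such a map is non-zero, then its last non-zero power has image $p$. Hence distinct spaces $N_p$ meet trivially.

Conversely, let $M\neq0$ be nilpotent and self-adjoint, with last non-zero power $M^r$. Since $M^{2r}=0$, the image of $M^r$ is totally isotropic, and so is a point $p\in X(E)$. We have $Mp=0$, and therefore $ME\subseteq p^\perp$. Also $p^\perp=\ker M^r$, and $M$ maps this space to $0$ if $r=1$, and to $p$ if $r=2$. So $M\in N_p$.

It follows that there is a $\GU(E)$-equivariant map from $X(U)$ onto $X(E)$ whose fibres are the sets $\PP(N_p)$. Each $N_p$ is a totally isotropic subspace of $U$. By Witt's theorem a Singer cycle of $N_p$ extends to an isometry of $U$, so the fibres are factorable. The set $X(E)$ is $\GU(E)$-factorable by \eqref{e: good} and Lemma~\ref{l: halving}. The result follows from Lemma~\ref{l: build}(3).
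\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: odd}]
By Lemma~\ref{l: halving}, the integers $3$, $5$ and $9$ are good for every odd $q$. By Lemma~\ref{l: seven}, so is $7$ in characteristic $3$. Using \eqref{e: good} and Proposition~\ref{p: step}(2), we see inductively that $\GU_n(q)$ and $\PGU_n(q)$ have prime signatures for each odd $n$ in the stated range.

If $\gcd(n,q+1)=1$, then every element of $\GU(V)$ is a scalar multiple of an element of $\SU(V)$. So $X(V)$ is $\SU(V)$-factorable, and Proposition~\ref{p: step}(2) applies to $\SU_n(q)$ and $\PSU_n(q)$ as well. The even values of $n$ are covered by Proposition~\ref{p: step}(1).
\end{proof}

We note that the last step gives a prime signature for every quotient of $\SU_4(q)$ by a group of scalars.

\subsection{$\Omega_7(q)$ and $\POm_8^+(q)$}

\begin{prop}\label{p: orthogonal}
If $q$ is odd, then $\Omega_7(q)$ and $\POm_8^+(q)$ have prime signatures.
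\end{prop}

\begin{proof}
Let $G=\Omega_7(q)$ act on $\F_q^3\oplus\F_q^3\oplus\F_q$, preserving $Q(x,y,z)=x\cdot y+z^2$. Fix a non-square $c$, and let $\Sigma$ be the set of vectors $v$ with $Q(v)=c$. For $v\in\Sigma$ the space $v^\perp$ is of minus type, since otherwise Witt's theorem would force $c$ to be a square. So $G_v\cong\Omega_6^-(q)\cong\SU_4(q)/\{\pm1\}$, which has a prime signature. It remains to show that $\Sigma$ is $G$-factorable.

The group $\SL_3(q)$ acts by $(x,y,z)\mapsto(g^{-T}x,gy,z)$. It is generated by unipotent elements, so it lies in $G$. Every vector of $\Sigma$ has $y\neq0$, and $v\mapsto\langle y\rangle$ is an equivariant map onto $\PP(\F_q^3)$. Let $R\leq G$ be the unipotent radical of the stabilizer of $\{(x,0,0)\mid x\in\F_q^3\}$. It consists of the maps
\[ (x,y,z)\mapsto\bigl(x+My-2zu-(u\cdot y)u,\ y,\ z+u\cdot y\bigr), \]
where $u\in\F_q^3$ and $M$ is an alternating matrix. For a fixed $y\neq0$ we can use $u$ to give $z$ any value, and then use $M$ to add to $x$ any vector orthogonal to $y$. So $R$ is transitive on the vectors of $\Sigma$ with a given $y$.

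Hence the fibre over $\langle(1,0,0)\rangle$ is an orbit of the solvable group $RD$, where $D$ is the diagonal subgroup of $\SL_3(q)$. By Lemmas~\ref{l: build}(3), \ref{l: solvable} and~\ref{l: linear}, the set $\Sigma$ is $G$-factorable.

Now let $\Omega_8^+(q)$ act on $\F_q^4\oplus\F_q^4$, preserving $Q(x,y)=x\cdot y$, and let $\Sigma$ be the set of pairs $\{v,-v\}$ with $Q(v)=1$. The same argument, using $\SL_4(q)$ and the maps $(x,y)\mapsto(x+My,y)$, shows that $\Sigma$ is factorable. The stabilizer of a pair is $\Omega_7(q)\times\{\pm1\}$. Its image in $\POm_8^+(q)$ is $\Omega_7(q)$, and Proposition~\ref{p: stabilizer} finishes the proof.
\end{proof}

\subsection{$G_2(q)$}

Here $q$ is any prime power. We realize $G=G_2(q)$ as the automorphism group of the split octonion algebra $\Oct$ over $\F_q$. Elements of $\Oct$ are written as Zorn matrices $(\alpha,x,y,\beta)$, with $\alpha,\beta\in\F_q$ and $x,y\in\F_q^3$. The trace is $\alpha+\beta$ and the norm is $\alpha\beta-x\cdot y$. We use the following standard facts, for which see \cite[Chapters 1 and 2]{SV} and \cite[\S4.3]{Wilson}.
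\begin{itemize}
\item The group $\SL_3(q)$ acts on $\Oct$ by the automorphisms $(\alpha,x,y,\beta)\mapsto(\alpha,gx,g^{-T}y,\beta)$.
\item If $v\in\Oct$ generates a subfield of order $q^2$, then $G_v\cong\SU_3(q)$.
\item Let $e_1=(1,0,0)$. The elements $(\alpha,\xi e_1,\eta e_1,\beta)$ form a subalgebra $\mathbb H$, which is isomorphic to $M_2(\F_q)$ in the obvious way. The doubling construction gives $\Oct=\mathbb H\oplus\mathbb H j$, and $\Aut(\mathbb H)$ embeds in $G$ by acting in the same way on both summands.
\end{itemize}

The argument below resembles the double coset method of \cite{LT}, except that our two subgroups $\SL_3(q)$ and $\SU_3(q)$ intersect non-trivially.

\begin{prop}\label{p: g2}
If $\SU_3(q)$ has a prime signature, then so does $G_2(q)$.
\end{prop}

\begin{proof}
Let $t^2-st+r$ be irreducible over $\F_q$, and let $\Sigma$ be the set of octonions of trace $s$ and norm $r$. Point stabilizers for $\Sigma$ are isomorphic to $\SU_3(q)$, so it suffices to show that $\Sigma$ is $G$-factorable.

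Put $c(\alpha)=\alpha(s-\alpha)-r$, which is non-zero for all $\alpha\in\F_q$. Then $\Sigma$ consists of the elements $(\alpha,x,y,s-\alpha)$ with $x\cdot y=c(\alpha)$. Sending such an element to $(x,y/c(\alpha))$ defines an $\SL_3(q)$-equivariant map $\pi$ from $\Sigma$ onto
\[ \Delta=\{(x,y)\mid x\cdot y=1\}. \]
The pairs in $\Delta$ with $x\in\langle e_1\rangle$ form one orbit of the upper triangular subgroup of $\SL_3(q)$. So $\Delta$ is $\SL_3(q)$-factorable, by Lemmas~\ref{l: build}(3), \ref{l: solvable} and~\ref{l: linear}.

The fibre of $\pi$ over $(e_1,e_1)$ lies in $\mathbb H$, and consists of the $q$ matrices
\[ \begin{pmatrix}\alpha&1\\c(\alpha)&s-\alpha\end{pmatrix}\qquad(\alpha\in\F_q). \]
Conjugation by $\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$ preserves this set, replacing $\alpha$ by $\alpha-u$. The fibre is thus an orbit of an abelian subgroup of $G$, and Lemma~\ref{l: build}(3) shows that $\Sigma$ is $G$-factorable.
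\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: other}]
The orthogonal groups are covered by Proposition~\ref{p: orthogonal}. If $q\not\equiv5\pmod6$, then either $q$ is even or $\gcd(3,q+1)=1$. In both cases we have constructed a prime signature for $\SU_3(q)$, and Proposition~\ref{p: g2} applies.
\end{proof}

\section{Questions}\label{s: questions}

Two separate difficulties stand between our results and the MLS conjecture for all unitary groups.

\subsection{Determinants}

In Proposition~\ref{p: odd} a quasi-reflection corrects the determinant of a map applied to $X(U)$. The union of two of the sets $\tau^iX(U)$ already spans $V$, so this device can be used for only one block.

\begin{question}
Let $q$ be even, let $n$ be odd, and suppose that $\gcd(n,q+1)$ is composite. Is $X(V)$ an $\SU(V)$-factorable set?
\end{question}

A positive answer would complete the proof of Conjecture~\ref{c: mls} for classical groups in characteristic $2$. When $q$ is odd, the quadric $X(U)$ itself spans $V$, and the difficulty arises already in dimension $3$.

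\begin{question}
Does $\SU_3(q)$ have a prime signature when $q\equiv5\pmod6$? Does $\PSU_3(q)$?
\end{question}

By Proposition~\ref{p: g2}, a positive answer to the first part would complete the family $G_2(q)$. The simple unitary groups of order at most $10^{12}$ that remain open are $\PSU_3(17)$, $\PSU_3(23)$ and $\PSU_3(29)$.

\subsection{Quadrics in odd characteristic}

Lemma~\ref{l: halving} says nothing about dimensions congruent to $3$ modulo $4$, other than $3$ itself.

\begin{question}
Let $q$ be odd. Is every $k\equiv3\pmod4$ good?
\end{question}

If so, then by Lemma~\ref{l: halving} every odd $k\geq3$ is good, and the proof of Theorem~\ref{t: odd} goes through with no bound on $n$. The first cases that we cannot decide are $k=7$ in characteristic at least $5$, and $k=11$ in characteristic $3$.

\end{document}
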